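\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathcal{D}^{\ast}}
\newcommand\E{\mathcal{E}^{\ast}}
\newcommand\Dp{\mathcal{D}^{\ast\prime}}
\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newcommand\ev[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[An elementary approach to quasiasymptotics]{An elementary proof of the structural theorems for quasiasymptotics of ultradistributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

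\begin{abstract}
We give a short proof of the theorems of Neyt and Vindas that describe the quasiasymptotic behavior of non-quasianalytic ultradistributions through series of derivatives of continuous functions. It rests on a dyadic partition of unity and a regrouping of Fourier series. The same construction serves for all real degrees, at infinity and at the origin, and in both the Beurling and the Roumieu case.
\end{abstract}

\maketitle

\section{Introduction}

Quasiasymptotics measure a generalized function by comparing its dilates with a regularly varying function. The notion goes back to Zav'yalov \cite{Z} and underlies much of the Tauberian theory of distributions; accounts can be found in the books \cite{EK,PSV,VDZ}. A structural theorem translates it into ordinary limits of functions. For Schwartz distributions, an early example is \L ojasiewicz's description of point values \cite{L}, and all degrees were settled in \cite{V,VP}.

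The ultradistributional notion is due to Pilipovi\'c and Stankovi\'c \cite{PS}, and its structure was determined by Neyt and Vindas \cite{NV}. They showed that, up to an extra condition at negative integral degrees, $f$ has quasiasymptotic behavior with respect to $\lambda^{\alpha}L(\lambda)$ exactly when $f=\sum f_m^{(m)}$, where each $f_m(x)/(|x|^{m+\alpha}L(|x|))$ has one-sided limits and the $f_m$ obey suitable uniform bounds. Their proof passes to $S$-asymptotics by the substitution $x=e^{t}$ and invokes the structural theorem \cite[Theorem 1.10]{PSV}. The resulting ultradifferential operator is carried back with Fa\`a di Bruno's formula and estimates for Stirling numbers. The proof also needs Komatsu's first structure theorem, the moment asymptotic expansion, and the theory of quasiasymptotics of primitives from \cite{V}; the origin is reached by a further substitution, $x\mapsto 1/x$. Debrouwere, Neyt, and Vindas \cite{DNV} later obtained another structural theorem for $S$-asymptotics, by means of the short-time Fourier transform and duality. It allows one to run the same reduction under the weaker conditions $(M.1)$, $(M.2)'$, and $(M.3)'$ on the weight sequence.

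Our aim is to prove the four structural theorems of \cite{NV}, namely Theorems 3.5, 3.6, 4.2, and 4.3 there, directly and under these weaker conditions. We use no earlier structural theorem, no ultradifferential operators, and no nonlinear substitution. Apart from basic properties of the test function spaces, the tools are the Banach--Steinhaus theorem and three classical facts about slowly varying functions. We subtract the leading term from $f$, cut the remainder into dyadic pieces, and rescale them to a fixed annulus, where they form a null sequence. Each piece is expanded in a Fourier series, and the $n$th term is integrated a number of times that depends only on $n$. Collecting the terms that were integrated equally often and undoing the scaling produces the $f_m$. The few terms of too low an order are then removed with one test function.

Several ingredients have precedents. Dyadic decomposition is a standard device in the study of scaling, see for instance \cite{M}, and Fourier series were used for the structure of periodic ultradistributions in \cite{P}. Lemma \ref{l:local} is a version for null sequences of Komatsu's first structure theorem \cite[Section 8]{K}, while the passage to a remainder that vanishes in the limit is in the spirit of \cite{DNV}. The sufficiency arguments (Lemmas \ref{l:abelian} and \ref{l:dehaan}) follow those of \cite{NV,V,VP}, and Lemma \ref{l:point} adapts a moment argument from \cite{NV}. The simplification lies in the proof of necessity.

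Section \ref{s:prelim} fixes the notation. Section \ref{s:infinity} contains the main construction and the two theorems at infinity, and Section \ref{s:origin} deduces the two theorems at the origin. One formula for a constant in \cite{NV} needs a correction, which is explained in Remark \ref{r:factorial}.

\section{Preliminaries}\label{s:prelim}

Let $(M_p)_{p\in\N}$, $\N=\{0,1,\dots\}$, be positive numbers that satisfy, for some $A>0$,
\[
(M.1)\ \ M_p^2\leq M_{p-1}M_{p+1},\quad (M.2)'\ \ M_{p+1}\leq A^{p+1}M_p,\quad (M.3)'\ \ \sum_{p\geq1}\frac{M_{p-1}}{M_p}<\infty .
\]
These conditions follow from $(M.1)$, $(M.2)$, and $(M.3)$, which are assumed in \cite{NV}. They imply (see \cite[Lemma 4.1]{K} for the second relation)
\begin{equation}\label{eq:M}
M_pM_q\leq M_0M_{p+q}\qquad\text{and}\qquad (M_p/p!)^{1/p}\to\infty .
\end{equation}
The symbol $\ast$ denotes either the Beurling class $(M_p)$ or the Roumieu class $\{M_p\}$. Quantifiers for the Roumieu case are put in parentheses. Thus $\varphi\in\E$ if, on each compact set, $|\varphi^{(p)}|\leq Ch^pM_p$ for every $h>0$ (for some $h>0$) and a suitable $C$. The compactly supported elements form $\D$, whose dual is $\Dp$. Multiplication and differentiation are continuous on these spaces, and cutoff functions exist \cite{K}. We fix $\Phi\in\D$ with $\Phi=1$ on $[-1,1]$ and $\supp\Phi\subseteq[-2,2]$.

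Call a sequence $(w_m)$ of non-negative numbers \emph{admissible} if for some $\ell>0$ (for every $\ell>0$) there is $C$ with $w_m\leq C\ell^m/M_m$ for all $m$. Then $(R^mw_m)$ is admissible for each $R>0$, and
\begin{equation}\label{eq:sum}
\sum_{m}R^mw_m\|\varphi^{(m)}\|_{\infty}<\infty,\qquad\varphi\in\D .
\end{equation}
The left side is a continuous seminorm on $\D$. Hence $\sum f_m^{(m)}$ converges in $\Dp$ whenever the norms $\norm{f_m}_{L^1(K)}$ are admissible for each compact set $K$.

We treat infinity and the origin together, and the abbreviation ``resp.'' always introduces the origin. Limits are taken as $\lambda\to\infty$ and $x\to\pm\infty$, resp.\ as $\lambda\to0^+$ and $x\to0^{\pm}$. Put
\[
X=\R,\quad d(x)=1+|x|,\qquad\text{resp.}\qquad X=[-1,1]\setminus\{0\},\quad d(x)=|x| .
\]
Let $L$ be slowly varying, so that $L(a\lambda)/L(\lambda)\to1$ for all $a>0$. As in \cite{NV}, we may replace $L$ by an asymptotically equivalent function and assume that $L(t)$, resp.\ $L(1/t)$, is positive and continuous on $[0,\infty)$. Fix $\alpha\in\R$, and let $k$ be the least element of $\N$ with $k+\alpha>-1$. If $\alpha$ belongs to the set $\Z_-$ of negative integers, then $\alpha=-k$. For $x\neq0$ we set
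\[
\rho(x)=\omega(x)L(|x|),\qquad\text{where}\quad \omega(x)=\begin{cases}|x|^{\alpha},&\alpha\notin\Z_-,\\ x^{-k},&\alpha=-k\in\Z_- .\end{cases}
\]

We need the following results from \cite{BGT}. They are stated there at infinity and carry over to the origin through $t\mapsto1/t$.
\begin{itemize}
\item[(P)] \emph{Potter's bound} \cite[Theorem 1.5.6]{BGT}. For each $\eta>0$ there is $C$ such that $L(\lambda t)\leq CL(\lambda)\max\{t^{\eta},t^{-\eta}\}$ for all $\lambda,t>0$.
\item[(K)] \emph{Karamata's theorem} \cite[Propositions 1.5.8 and 1.5.10]{BGT}. Let $s\in\N$ with $s+\alpha<-1$, and let $h$ be continuous on $X$ with $h(x)/(x^s\rho(x))\to c^{\pm}$. For $\pm x>0$ put $F(x)=\int_{\pm\infty}^xh$, resp.\ $F(x)=\int_{\pm1}^xh$. Then $F(x)/(x^{s+1}\rho(x))\to c^{\pm}/(s+1+\alpha)$.
\item[(U)] \emph{Uniform convergence} \cite[Theorem 3.1.16]{BGT}. If $G$ is continuous and $(G(a\lambda)-G(\lambda))/L(\lambda)\to c\log a$ for every $a>0$, then the convergence is locally uniform in $a$.
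\end{itemize}

For $f\in\Dp(\R)$ we write $f(\lambda x)\sim\rho(\lambda)g(x)$ if $\ev{f(\lambda x)}{\varphi(x)}/\rho(\lambda)\to\ev{g}{\varphi}$ for all $\varphi\in\D$. We say that $f$ \emph{has quasiasymptotic behavior} if this holds with a homogeneous limit of degree $\alpha$, that is,
\begin{equation}\label{eq:g}
g=c_-x_-^{\alpha}+c_+x_+^{\alpha}\quad\text{if }\alpha\notin\Z_-,\qquad g=\gamma\delta^{(k-1)}+\beta x^{-k}\quad\text{if }\alpha=-k\in\Z_- .
\end{equation}
Here $(\log|x|)^{(k)}=(-1)^{k-1}(k-1)!\,x^{-k}$. The Heaviside function is denoted by $H$.

\begin{definition}\label{d:regular}
A sequence $(f_m)_{m\geq s}$ of continuous functions on $X$ is \emph{regular} if the finite limits
\begin{equation}\label{eq:limits}
c_m^{\pm}=\lim\frac{f_m(x)}{x^m\rho(x)},\qquad m\geq s,
\end{equation}
exist and there is an admissible sequence $(w_m)$ such that
\begin{equation}\label{eq:bounds}
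|f_m(x)|\leq w_m\,d(x)^{m+\alpha}L(|x|),\qquad x\in X,\ m\geq s .
\end{equation}
\end{definition}

For a single $m$, a bound of the form \eqref{eq:bounds} follows from \eqref{eq:limits} and continuity. So regularity survives when finitely many terms are replaced by continuous functions for which the limits exist. The series $\sum_{m\geq s}f_m^{(m)}$ of a regular sequence converges on $\R$, resp.\ on $(-1,1)\setminus\{0\}$. In the latter case the $f_m$ with $m\geq k$ are integrable, and $\sum_{m\geq k}f_m^{(m)}$ converges on all of $(-1,1)$.

\section{Structure at infinity}\label{s:infinity}

The theorems of this section are Theorems \ref{t:inf} and \ref{t:infneg}. All the lemmas hold at the origin too, and we prove them for both points at once.

\subsection{Auxiliary lemmas}

The first lemma is the heart of the proof.

\begin{lemma}\label{l:local}
Let $U\subseteq(-\pi,\pi)$ be open, let $\chi\in\D(U)$, and let $u_j\to0$ weakly in $\Dp(U)$. Then there are an admissible sequence $(w_m)$ and continuous functions $v_{j,m}$, supported in $\supp\chi$, such that
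\[
\chi u_j=\sum_{m=0}^{\infty}v_{j,m}^{(m)}\ \text{ on }\R,\qquad\norm{v_{j,m}}_{\infty}\leq w_m,\qquad\lim_{j\to\infty}\norm{v_{j,m}}_{\infty}=0\ \text{ for each }m.
\]
\end{lemma}

\begin{proof}
Take $\psi\in\D(U)$ equal to $1$ on $\supp\chi$ and set $b_{j,n}=(2\pi)^{-1}\ev{u_j}{\psi e^{-inx}}$, so that $b_{j,n}\to0$ as $j\to\infty$. If $\varphi\in\D$, the Fourier coefficients $d_n$ of $\chi\varphi$ satisfy $|n|^p|d_n|\leq n^{-2}\|(\chi\varphi)^{(p+2)}\|_{\infty}$ for $n\neq0$. By $(M.2)'$, its Fourier series therefore converges in $\E(-\pi,\pi)$. Applying $\psi u_j$ to that series gives
\begin{equation}\label{eq:fourier}
\ev{\chi u_j}{\varphi}=\sum_{n\in\Z}b_{j,n}\int e^{inx}\chi(x)\varphi(x)\,dx .
\end{equation}

The functionals $\phi\mapsto\ev{u_j}{\psi\phi'''}$ are pointwise bounded. Consider the norms $\sup_p\ell^p\|\phi^{(p)}\|_{\infty}/M_p$ on functions $\phi\in C^{\infty}[-\pi,\pi]$, and apply the Banach--Steinhaus theorem on the Fr\'echet space they define (on each Banach space they define). Taking $\phi=e^{-inx}$, we find for some $\ell$ (for every $\ell$) a constant $C$ with
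\begin{equation}\label{eq:BS}
|n|^3\sup_j|b_{j,n}|\leq C\max_{p\geq0}\frac{(\ell|n|)^p}{M_p},\qquad n\in\Z .
\end{equation}
For $n\neq0$ put $a_n=n^2\sup_j|b_{j,n}|$. Choose $p(n)\geq1$ that minimizes $(a_nM_p)^{1/p}/|n|$ over $p\geq1$, as \eqref{eq:M} allows, and call the minimum $\ell_n$. If $|n|\geq C$ and $\ell|n|\geq M_1/M_0$, then \eqref{eq:BS} gives $a_nM_p\leq(\ell|n|)^p$ for some $p\geq1$, and so $\ell_n\leq\ell$. Thus $\ell_n$ is bounded (tends to $0$). It follows that
\[
t_0=\sup_j|b_{j,0}|,\qquad t_p=\sup_{n:\,p(n)=p}\frac{a_n}{|n|^{p}}=\sup_{n:\,p(n)=p}\frac{\ell_n^{\,p}}{M_p}\quad(p\geq1),
\]
with $\sup\emptyset=0$, is an admissible sequence. Indeed, in the Roumieu case, the finitely many $n$ with $\ell_n>\ell$ affect only finitely many $p$. Define
\[
g_{j,0}=b_{j,0},\qquad g_{j,p}(x)=\sum_{n:\,p(n)=p}\frac{b_{j,n}}{(in)^p}e^{inx}\quad(p\geq1).
\]
The $n$th term is bounded by $t_p/n^2$. Hence $g_{j,p}$ is continuous, $\norm{g_{j,p}}_{\infty}\leq4t_p$, and $\norm{g_{j,p}}_{\infty}\to0$ as $j\to\infty$.

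Integrate by parts $p(n)$ times in the $n$th term of \eqref{eq:fourier} and use Leibniz' rule. This yields
\[
\ev{\chi u_j}{\varphi}=\sum_{p=0}^{\infty}(-1)^p\int g_{j,p}\,(\chi\varphi)^{(p)}=\sum_{m=0}^{\infty}(-1)^m\int v_{j,m}\,\varphi^{(m)},
\]
where
\[
v_{j,m}=\sum_{q=0}^{\infty}(-1)^q\binom{m+q}{q}\chi^{(q)}g_{j,m+q}.
\]
The last series is majorized term by term by $w_m=4\sum_q2^{m+q}\|\chi^{(q)}\|_{\infty}t_{m+q}$. We have $\|\chi^{(q)}\|_{\infty}\leq Ch^qM_q$ and $t_p\leq C\ell^p/M_p$, with $h$ (with $\ell$) as small as we please. When $2h\ell\leq1/2$, \eqref{eq:M} gives
\[
w_m\leq C'\frac{(2\ell)^m}{M_m}\sum_{q=0}^{\infty}(2h\ell)^q\leq2C'\frac{(2\ell)^m}{M_m}.
\]
So $(w_m)$ is admissible, and \eqref{eq:sum} justifies the rearrangements. The $v_{j,m}$ are continuous, and $\norm{v_{j,m}}_{\infty}\to0$ by dominated convergence in $q$.
\end{proof}

A dyadic partition of unity turns this into a representation of $f$, whatever the degree.

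\begin{lemma}\label{l:dyadic}
If $f$ has quasiasymptotic behavior, then $f=\sum_{m\geq0}f_m^{(m)}$ on $\R$, resp.\ on $(-1,1)\setminus\{0\}$, for a regular sequence with $c_m^{\pm}=0$ for all $m\geq1$.
\end{lemma}

\begin{proof}
On the half-line $\pm x>0$, the limit \eqref{eq:g} is a constant multiple $A_{\pm}\omega(x)$. Let $f^{\circ}(x)=A_{\pm}\rho(x)$ there, and let $r=f-f^{\circ}$ on $\R\setminus\{0\}$. For $j\geq1$ put $\lambda_j=2^j$, resp.\ $\lambda_j=2^{1-j}$. By (P) and dominated convergence, $u_j(x)=r(\lambda_jx)/\rho(\lambda_j)$ tends weakly to $0$ on $U=(-\pi,\pi)\setminus\{0\}$. The function $\chi(x)=\Phi(x)-\Phi(2x)$ is supported in $1/2\leq|x|\leq2$, and for $x\neq0$ the sum $\sum_j\chi(x/\lambda_j)$ telescopes to $1-\Phi(x)$, resp.\ $\Phi(x)$. Take $v_{j,m}$ and $w_m$ from Lemma \ref{l:local} and set
\[
r_m(x)=\sum_{j=1}^{\infty}\lambda_j^m\rho(\lambda_j)\,v_{j,m}(x/\lambda_j).
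\]
Rescaling the expansion of $\chi u_j$ and summing over $j$ shows that $\sum_mr_m^{(m)}$ equals $(1-\Phi)r$ on $\R$, resp.\ $r$ on $(-1,1)\setminus\{0\}$. At a given $x$ only the at most two indices with $|x|/2<\lambda_j<2|x|$ contribute, so (P) gives
\[
|r_m(x)|\leq C\,2^m|x|^{m+\alpha}L(|x|)\sum_{|x|/2<\lambda_j<2|x|}\norm{v_{j,m}}_{\infty}.
\]
In the case of infinity $r_m$ also vanishes on $[-1,1]$. In both cases, therefore, $(r_m)$ is regular and all its limits are $0$.

At the origin it remains to add $f^{\circ}$ to $r_0$. At infinity we add $(1-\Phi)f^{\circ}$ to $r_0$, which gives a representation of $(1-\Phi)f$. To this we add the representation of $\Phi f$ that Lemma \ref{l:local} provides for $U=(-\pi,\pi)$, $\chi=\Phi$, and the sequence $f,0,0,\dots$. Its terms are supported in $[-2,2]$ and have admissible suprema, so regularity and the limits are preserved.
\end{proof}

For the converse direction, let $(f_m)$ be regular and let $R\geq1$. Suppose that $0<|x|\leq R$ and $\lambda\geq1$, resp.\ $\lambda\leq1/R$. Then $|x|\leq d(\lambda x)/\lambda\leq R+1$, so \eqref{eq:limits}, \eqref{eq:bounds}, and (P) yield, for any $\eta>0$,
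\begin{equation}\label{eq:dom}
\frac{f_m(\lambda x)}{\lambda^m\rho(\lambda)}\to c_m^{\sgn x}\,x^m\omega(x),\qquad
\frac{|f_m(\lambda x)|}{\lambda^m\rho(\lambda)}\leq C(R+1)^mw_m|x|^{\min\{0,m+\alpha\}-\eta},
\end{equation}
with $C$ independent of $m$, $x$, and $\lambda$.

\begin{lemma}\label{l:abelian}
Let $(f_m)_{m\geq k}$ be regular and $S=\sum_{m\geq k}f_m^{(m)}$. If $\alpha\notin\Z_-$, then $S(\lambda x)\sim\rho(\lambda)(c_-x_-^{\alpha}+c_+x_+^{\alpha})$ with
\begin{equation}\label{eq:c}
c_{\pm}=\sum_{m=k}^{\infty}c_m^{\pm}\frac{\Gamma(\alpha+m+1)}{\Gamma(\alpha+1)}.
\end{equation}
If $\alpha=-k\in\Z_-$, then $S(\lambda x)\sim\rho(\lambda)\gamma_0\delta^{(k-1)}(x)$ with
\begin{equation}\label{eq:gamma0}
\gamma_0=\sum_{m=k}^{\infty}(m-k)!\,(c_m^+-c_m^-).
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in\D$ supported in $[-R,R]$,
\[
\frac{\ev{S(\lambda x)}{\varphi(x)}}{\rho(\lambda)}=\sum_{m=k}^{\infty}(-1)^m\int\frac{f_m(\lambda x)}{\lambda^m\rho(\lambda)}\varphi^{(m)}(x)\,dx .
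\]
Choose $\eta$ with $\min\{0,k+\alpha\}-\eta>-1$. By \eqref{eq:dom} and \eqref{eq:sum} we may pass to the limit under the sum and the integrals. The limit distribution is $\sum_{m\geq k}\bigl(c_m^{\sgn x}x^m\omega(x)\bigr)^{(m)}$. Its $m$th term is $(c_m^-x_-^{\alpha}+c_m^+x_+^{\alpha})\Gamma(\alpha+m+1)/\Gamma(\alpha+1)$ in the first case and $(m-k)!\,(c_m^+-c_m^-)\delta^{(k-1)}$ in the second. The numerical series converge absolutely by \eqref{eq:M}, because $|c_m^{\pm}|\leq w_m$.
\end{proof}

The next identity is all we need to control the terms of order below $k$.

\begin{lemma}\label{l:jump}
Let $f$ have quasiasymptotic behavior and let $(f_m)_{m\geq s}$ be regular; at the origin assume that $s\geq k-1$. Suppose that $f=F^{(s+1)}+\sum_{m>s}f_m^{(m)}$ on $\R$, resp.\ on $(-1,1)$, where $F$ is locally integrable and is a classical primitive of $f_s$ on $X$. Then $(F(\lambda)-F(-\lambda))/(\lambda^{s+1}\rho(\lambda))$ has a finite limit.
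\end{lemma}

\begin{proof}
Let $\varphi(x)=x^s\Phi(x)/s!$. On $[-1,1]$ we have $\varphi^{(s)}=1$ and $\varphi^{(m)}=0$ for $m>s$. One integration by parts on $[-2,-1]$ and on $[1,2]$, in the term containing $F$, gives
\[
\frac{\ev{f(\lambda x)}{\varphi(x)}}{\rho(\lambda)}=(-1)^s\frac{F(\lambda)-F(-\lambda)}{\lambda^{s+1}\rho(\lambda)}+\sum_{m=s}^{\infty}(-1)^m\int_{1\leq|x|\leq2}\frac{f_m(\lambda x)}{\lambda^m\rho(\lambda)}\varphi^{(m)}(x)\,dx .
\]
The left side has a limit by hypothesis, and the series has one by \eqref{eq:dom} and \eqref{eq:sum}.
\end{proof}

\begin{lemma}\label{l:raise}
Let $\kappa=k$ if $\alpha\notin\Z_-$ and $\kappa=k-1$ if $\alpha\in\Z_-$. If $f$ has quasiasymptotic behavior, then $f=\sum_{m\geq\kappa}f_m^{(m)}$ on $\R$, resp.\ on $(-1,1)\setminus\{0\}$, for a regular sequence with $c_m^{\pm}=0$ for all $m>\kappa$.
\end{lemma}

\begin{proof}
Lemma \ref{l:dyadic} gives such a representation with $0$ in place of $\kappa$. Suppose that we have one starting at $s<\kappa$, so that $s+\alpha<-1$. It suffices to find a primitive $F$ of $f_s$ on $X$ such that $F(x)/(x^{s+1}\rho(x))$ has both limits, for we can then drop $f_s$ and add $F$ to $f_{s+1}$.

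At the origin, (K) supplies $F$. At infinity $f_s$ is integrable, and we take $F(x)=\int_{-\infty}^xf_s$. By Lemma \ref{l:jump}, $\int_{-\lambda}^{\lambda}f_s=O(\lambda^{s+1}\rho(\lambda))\to0$. Hence $F(x)=\int_{+\infty}^xf_s$ as well, and (K) applies on both half-lines.
\end{proof}

\subsection{Degrees that are not negative integers}

The following is \cite[Theorem 3.5]{NV}.

\begin{theorem}\label{t:inf}
Let $\alpha\notin\Z_-$ and $f\in\Dp(\R)$. There are constants $c_{\pm}$ with
\[
f(\lambda x)\sim\lambda^{\alpha}L(\lambda)(c_-x_-^{\alpha}+c_+x_+^{\alpha}),\qquad\lambda\to\infty,
\]
if and only if $f=\sum_{m\geq k}f_m^{(m)}$, where the $f_m$ are continuous on $\R$, the limits
\[
c_m^{\pm}=\lim_{x\to\pm\infty}\frac{f_m(x)}{x^m|x|^{\alpha}L(|x|)},\qquad m\geq k,
\]
exist, and for some $\ell>0$ (for every $\ell>0$) there is $C$ such that
\begin{equation}\label{eq:infbound}
|f_m(x)|\leq C\frac{\ell^m}{M_m}(1+|x|)^{m+\alpha}L(|x|),\qquad x\in\R,\ m\geq k .
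\end{equation}
Every such representation satisfies \eqref{eq:c}, and there is one with $c_m^{\pm}=0$ for $m>k$.
\end{theorem}

\begin{proof}
The conditions say that $(f_m)_{m\geq k}$ is regular. Lemma \ref{l:raise} shows that they are necessary. Lemma \ref{l:abelian} shows that they are sufficient and gives \eqref{eq:c}.
\end{proof}

\subsection{Negative integral degrees}

Now let $\alpha=-k\in\Z_-$, so that $\rho(x)=x^{-k}L(|x|)$. If $(f_m)_{m\geq k-1}$ is regular and $F$ is a primitive of $f_{k-1}$ on $X$, then \eqref{eq:dom} gives, for $a>0$,
\begin{equation}\label{eq:log}
\frac{F(\pm a\lambda)-F(\pm\lambda)}{L(\lambda)}=\int_1^a\frac{\pm\lambda f_{k-1}(\pm\lambda t)}{L(\lambda)}\,dt\to c_{k-1}^{\pm}\log a .
\end{equation}

\begin{lemma}\label{l:dehaan}
Let $F$ be continuous on $X$ and suppose that
\begin{equation}\label{eq:dehaan}
\lim\frac{F(a\lambda)-F(-\lambda)}{L(\lambda)}=c_1^{\ast}+c_2^{\ast}\log a\qquad\text{for every }a>0 .
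\end{equation}
Then $F$ is integrable near $0$, and $F_{\lambda}(x)=(F(\lambda x)-F(-\lambda))/L(\lambda)$ tends to $c_1^{\ast}H(x)+c_2^{\ast}\log|x|$ at every $x\neq0$ and in $L^1_{\mathrm{loc}}(\R)$. Consequently,
\[
F^{(k)}(\lambda x)\sim\lambda^{-k}L(\lambda)\bigl(c_1^{\ast}\delta^{(k-1)}(x)+(-1)^{k-1}(k-1)!\,c_2^{\ast}x^{-k}\bigr).
\]
\end{lemma}

\begin{proof}
For $x>0$ the pointwise limit is \eqref{eq:dehaan}. For $x=-a<0$ it follows from
\[
F_{\lambda}(-a)=F_{\lambda}(1)-\frac{L(a\lambda)}{L(\lambda)}F_{a\lambda}(1/a)\to c_2^{\ast}\log a .
\]
So (U) applies to $t\mapsto F(\pm t)$. Together with continuity, it gives $|F(\pm at)-F(\pm t)|\leq CL(t)$ for $1/2\leq a\leq2$ and all $t>0$, resp.\ all $0<t\leq1/2$. We can go from $\lambda$ to $\lambda|x|$ in at most $1+|\log_2|x||$ steps with ratios in $[1/2,2]$. Using (P) with $\eta=1/4$ at each step, and the boundedness of $F_{\lambda}(1)$, we get $|F_{\lambda}(x)|\leq C_R|x|^{-1/2}$ for $0<|x|\leq R$ and all large, resp.\ small, $\lambda$. This proves integrability and, by dominated convergence, convergence in $L^1_{\mathrm{loc}}$. Differentiating $k$ times gives the last assertion.
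\end{proof}

We can now prove \cite[Theorem 3.6]{NV}.

\begin{theorem}\label{t:infneg}
Let $\alpha=-k\in\Z_-$ and $f\in\Dp(\R)$. There are constants $\gamma$ and $\beta$ with
\[
f(\lambda x)\sim\lambda^{-k}L(\lambda)\bigl(\gamma\delta^{(k-1)}(x)+\beta x^{-k}\bigr),\qquad\lambda\to\infty,
\]
if and only if $f=\sum_{m\geq k-1}f_m^{(m)}$, where the $f_m$ are continuous on $\R$, the bounds \eqref{eq:infbound} hold, and the limits
\[
c_m^{\pm}=\lim_{x\to\pm\infty}\frac{f_m(x)}{x^{m-k}L(|x|)}\quad(m\geq k-1),\qquad c^{\ast}=\lim_{x\to\infty}\frac{1}{L(x)}\int_{-x}^xf_{k-1}(t)\,dt
\]
exist. Every such representation satisfies $c_{k-1}^+=c_{k-1}^-$ and
\begin{equation}\label{eq:constants}
\gamma=c^{\ast}+\sum_{m=k}^{\infty}(m-k)!\,(c_m^+-c_m^-),\qquad\beta=(-1)^{k-1}(k-1)!\,c_{k-1}^{\pm},
\end{equation}
and there is one with $c_m^{\pm}=0$ for $m\geq k$.
\end{theorem}

\begin{proof}
\emph{Necessity.} Lemma \ref{l:raise} gives the representation. Lemma \ref{l:jump}, with $s=k-1$ and $F(x)=\int_0^xf_{k-1}$, shows that $c^{\ast}$ exists.

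\emph{Sufficiency.} Let $F(x)=\int_0^xf_{k-1}$. By \eqref{eq:log}, condition \eqref{eq:dehaan} holds with $c_1^{\ast}=c^{\ast}$ and $c_2^{\ast}=c_{k-1}^+$. Comparing the limit of $F_{\lambda}(-a)$ in Lemma \ref{l:dehaan} with \eqref{eq:log}, we see that $c_{k-1}^-=c_{k-1}^+$. Since $f=F^{(k)}+\sum_{m\geq k}f_m^{(m)}$, Lemmas \ref{l:dehaan} and \ref{l:abelian} give the quasiasymptotic behavior and \eqref{eq:constants}.
\end{proof}

\begin{remark}\label{r:factorial}
In the arXiv version of \cite{NV}, whose numbering we follow, the formulas for $\gamma$ in Theorems 3.6 and 4.3 lack the factor $(m-k)!$. It is needed in general: for $k=1$, $L=1$, and $f=(x_+^2)'''=2\delta$, the only non-zero limit is $c_3^+=1$, whereas $\gamma=2$. The two formulas agree for the representations constructed here, in which $c_m^{\pm}=0$ for $m\geq k$.
\end{remark}

\section{Structure at the origin}\label{s:origin}

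In this section $L$ is slowly varying at the origin and $\lambda\to0^+$. Lemma \ref{l:raise} already represents $f$ on $(-1,1)\setminus\{0\}$, so only a remainder supported at $0$ has to be identified.

\begin{lemma}\label{l:point}
Let $f$ have quasiasymptotic behavior at the origin. Suppose that $f=G^{(k)}+\sum_{m\geq k}f_m^{(m)}$ on $(-1,1)\setminus\{0\}$, where $G\in L^1(-1,1)$ and $(f_m)_{m\geq k}$ is regular. Then there is a polynomial $P$ of degree less than $k$, with $P=0$ if $k=0$, such that $f=(G+HP)^{(k)}+\sum_{m\geq k}f_m^{(m)}$ on $(-1,1)$.
\end{lemma}

\begin{proof}
The ultradistribution $u=f-G^{(k)}-\sum_{m\geq k}f_m^{(m)}$ on $(-1,1)$ is supported in $\{0\}$. For $\varphi\in\D$ we have
\[
\lambda^{k+1}\ev{G^{(k)}(\lambda x)}{\varphi(x)}=(-1)^k\int G(x)\varphi^{(k)}(x/\lambda)\,dx\to0 .
\]
Also $\lambda^{k+1}\rho(\lambda)\to0$, so the hypothesis and Lemma \ref{l:abelian} show that $\lambda^{k+1}u(\lambda x)\to0$ weakly. Hence, for $n\geq k$,
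\[
\ev{u}{x^n}=\lambda^{n+1}\ev{u(\lambda x)}{x^n\Phi(x)}\to0,
\]
that is, $\ev{u}{x^n}=0$. Thus $u_0=u-\sum_{n<k}(-1)^n\ev{u}{x^n}\delta^{(n)}/n!$ annihilates all polynomials. The Taylor series of an exponential converges in $\E$, so all Fourier coefficients of $u_0$ vanish. The expansion \eqref{eq:fourier}, applied to $u_0$ with $\chi=\Phi$, gives $u_0=0$. Finally, each $\delta^{(n)}$ with $n<k$ is the $k$th derivative of $H(x)x^{k-1-n}/(k-1-n)!$.
\end{proof}

The last two theorems are \cite[Theorems 4.2 and 4.3]{NV}.

\begin{theorem}\label{t:origin}
Let $\alpha\notin\Z_-$ and $f\in\Dp(\R)$. There are constants $c_{\pm}$ with
\[
f(\lambda x)\sim\lambda^{\alpha}L(\lambda)(c_-x_-^{\alpha}+c_+x_+^{\alpha}),\qquad\lambda\to0^+,
\]
if and only if $f=\sum_{m\geq k}f_m^{(m)}$ on $(-1,1)$, where the $f_m\in L^1(-1,1)$ are continuous on $[-1,1]\setminus\{0\}$, the limits
\[
c_m^{\pm}=\lim_{x\to0^{\pm}}\frac{f_m(x)}{x^m|x|^{\alpha}L(|x|)},\qquad m\geq k,
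\]
exist, and for some $\ell>0$ (for every $\ell>0$) there is $C$ such that
\begin{equation}\label{eq:originbound}
|f_m(x)|\leq C\frac{\ell^m}{M_m}|x|^{m+\alpha}L(|x|),\qquad0<|x|\leq1,\ m\geq k .
\end{equation}
Every such representation satisfies \eqref{eq:c}, and there is one with $c_m^{\pm}=0$ for $m>k$.
\end{theorem}

\begin{proof}
Sufficiency and \eqref{eq:c} are Lemma \ref{l:abelian}. For necessity, apply Lemma \ref{l:raise}, then Lemma \ref{l:point} with $G=0$, and add $HP$ to $f_k$. If $k=0$, this changes nothing. If $k\geq1$, then $k+\alpha<0$, so the bounded function $HP$ is $o(|x|^{k+\alpha}L(|x|))$ and the sequence stays regular, with the same limits.
\end{proof}

\begin{theorem}\label{t:originneg}
Let $\alpha=-k\in\Z_-$ and $f\in\Dp(\R)$. There are constants $\gamma$ and $\beta$ with
\[
f(\lambda x)\sim\lambda^{-k}L(\lambda)\bigl(\gamma\delta^{(k-1)}(x)+\beta x^{-k}\bigr),\qquad\lambda\to0^+,
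\]
if and only if $f=F^{(k)}+\sum_{m\geq k}f_m^{(m)}$ on $(-1,1)$, where $F$ and the $f_m$ are continuous on $[-1,1]\setminus\{0\}$, the bounds \eqref{eq:originbound} hold, the limits
\[
c_m^{\pm}=\lim_{x\to0^{\pm}}\frac{f_m(x)}{x^{m-k}L(|x|)},\qquad m\geq k,
\]
exist, and $F$ satisfies \eqref{eq:dehaan} for some constants $c_1^{\ast}$ and $c_2^{\ast}$. Every such representation satisfies
\[
\gamma=c_1^{\ast}+\sum_{m=k}^{\infty}(m-k)!\,(c_m^+-c_m^-),\qquad\beta=(-1)^{k-1}(k-1)!\,c_2^{\ast},
\]
and there is one with $c_m^{\pm}=0$ for $m\geq k$.
\end{theorem}

\begin{proof}
Sufficiency and the values of the constants follow from Lemmas \ref{l:abelian} and \ref{l:dehaan}.

For necessity, take $(f_m)_{m\geq k-1}$ from Lemma \ref{l:raise} and put $G(x)=\int_{\pm1}^xf_{k-1}$ for $\pm x>0$. Since $f_{k-1}(x)=O(|x|^{-3/2})$, the function $G$ is integrable. Lemma \ref{l:point} gives the required representation with $F=G+HP$. On $X$ we have $F'=f_{k-1}+HP'$. Because $L(|x|)/|x|\to\infty$, we may replace $f_{k-1}$ by $F'$ without affecting regularity. Lemma \ref{l:jump} with $s=k-1$ now shows that $c_1^{\ast}=\lim(F(\lambda)-F(-\lambda))/L(\lambda)$ exists. Combined with \eqref{eq:log}, this is \eqref{eq:dehaan} with $c_2^{\ast}=c_{k-1}^+$.
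\end{proof}

\end{document}
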